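\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cory}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Len}{\mathcal L}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\remark}{\medskip\noindent{\bf Remark:\ }}

\title{ON RECOVERING A CRYSTAL FROM ITS BRILLOUIN ZONES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-th Brillouin zones of the points of a crystal tile space. Recording,
for every $n$ and $t$, how much of their volume lies within distance $t$ of
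their base points gives the \emph{density fingerprint} of the crystal.
Edelsbrunner, Heiss, Kurlin, Smith and Wintraecken showed that the fingerprint
determines a generic periodic set in $\R^3$ up to isometry, and left open
whether it determines every one. On the line it does not.

We prove that it determines every periodic set in $\R^2$ and in $\R^3$. Its
behavior as $t\to\infty$ is already enough, whereas no fixed finite number of
zones suffices. In higher dimensions we obtain the same conclusion for
arbitrary motifs, under a condition on the lattices that almost all lattices
satisfy.
\end{abstract}

\section{Introduction}

An ideal crystal is modeled by a periodic set $S=M+\Lambda$, in which a finite
motif $M$ is repeated along a lattice $\Lambda$. Every point $y$ of space ranks
the atoms by their distance from $y$. The \emph{$n$-th Brillouin zone} $B_n(x)$
of an atom $x$ consists of the points which rank $x$ in $n$-th place.
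Bieberbach \cite{Bi} proved that the zones of a planar lattice all have the
same area, and Jones \cite{Jo} treated lattices in $\R^d$. Veerman, Peixoto,
Rocha and Sutherland \cite{VPRS} isolated the reason: for fixed $n$, the $n$-th
zones of the points of any discrete set tile the space, because every point has
an $n$-th nearest neighbor. For recent work on the shape of the zones, see
\cite{EGGHSW}.

The tiling shows that the total volume of the zones $B_n(x)$, $x\in M$, is the
same for every $n$. What does depend on the crystal is how this volume is
spread out. Let $\varphi_n(t)$ be the fraction of it that lies within distance
$t$ of the respective base points. The sequence $(\varphi_n)$ is equivalent to
the \emph{density fingerprint}, introduced by Edelsbrunner, Heiss, Kurlin,
Smith and Wintraecken \cite{EHKSW} for comparing crystals. They proved that it
is an isometry invariant which is stable under perturbation, and they computed
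it by means of Brillouin zones. They also proved that it is \emph{complete} for
generic periodic sets in $\R^3$: two such sets with the same fingerprint are
isometric. Whether genericity can be dropped was left open.

The question matters because symmetric crystals are not generic, and because
related invariants do fail on special sets. Distinct crystals can have the same
interatomic distances \cite{Pa}, and even the same correlations up to a higher
order \cite{GM}. The fingerprint itself is incomplete on the line
\cite{EHKSW,AK2}. Other invariants are known to be complete \cite{AK1}, or
generically complete \cite{WK}. These keep the neighbors of each atom together,
and so they do not answer the question for the fingerprint.

We answer it affirmatively: \emph{two periodic sets in $\R^2$ or in $\R^3$ with
the same density fingerprint are isometric.} Nothing is assumed about the
lattices or the motifs.

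\bigskip
We now describe the argument. Let $r_n(y)$ be the distance from $y$ to its
$n$-th nearest atom. By the tiling property, $\varphi_n$ is the distribution
function of $r_n(y)$ for a random $y$. An argument with mediatrices shows that
the \emph{joint} distribution of $r_1(y),r_2(y),\dots$ determines $S$. The
fingerprint supplies only the marginal distributions, and our task is to
recover the joint distribution from them.

For this we look at very large spheres. The number of atoms in a sphere of
radius $t$ fluctuates like a sum of waves, one for each length of a closed
geodesic on the dual torus. The lengths fall into arithmetic classes, and as
$t\to\infty$ the phases of different classes become independent. This reveals
the correlations between waves from different classes. The other correlations
are then recovered by replacing one wave with the beat of two waves of very
high frequency.

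The Fourier expansion for a randomly placed sphere goes back to Kendall
\cite{Ke}. The splitting of a lattice point remainder into independent
contributions of square classes is taken from Heath-Brown \cite{HB} and from
Bleher, Cheng, Dyson and Lebowitz \cite{BCDL}, who used it to study limit
distributions. Here it is applied to an inverse problem.

\bigskip
Section~\ref{main} states the theorem and reduces it to an equality of
correlations. Section~\ref{lengths} collects the facts we need about lengths of
geodesics, and Section~\ref{spheres} proves the equality. In the last section
we give examples which show the limits of the result.

\section{Definitions and main results}\label{main}

In this section we define the fingerprint, state the main theorem, and show
that a periodic set is determined by its ranked distances.

\medskip
\noindent{\bf Notation:} Throughout, $d\ge2$ and $S=M+\Lambda\subset\R^d$. Here
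$\Lambda$ is a lattice of full rank, and $M$ is a finite nonempty set whose
points are distinct modulo $\Lambda$.
\begin{itemize}
\item $|\Lambda|$ is the covolume of $\Lambda$, $\Lambda^*$ is the dual
lattice, and $\rho=\#M/|\Lambda|$ is the density of $S$.
\item $\av f$ is the mean of $f$ over $\R^d/\Lambda$. Probabilities refer to a
uniformly distributed point $y$ of this torus.
\item $D_t(x)$ is the closed ball of radius $t$ about $x$, and $\omega$ is the
volume of the unit ball. We write $e(s)=e^{2\pi is}$.
\item $r_1(y)\le r_2(y)\le\cdots$ are the distances from $y$ to the points of
$S$, with multiplicity, and $N(y,t)=\#(S\cap D_t(y))$.
\item Primes denote the same objects for a second periodic set
$S'=M'+\Lambda'$.
\end{itemize}
The \emph{mediatrix} of two distinct points is the hyperplane of points
equidistant from them.

\begin{defn}
The $n$-th \emph{Brillouin zone} of $x\in S$ is
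$B_n(x)=\{y: |y-x|=r_n(y)\}$. The \emph{density fingerprint} of $S$ is the
sequence of functions
\[
\varphi_n(t)=\frac1{|\Lambda|}\sum_{x\in M}\vol\bigl(B_n(x)\cap D_t(x)\bigr),
\qquad n\ge1,\ t\ge0 .
\]
\end{defn}

The next lemma is the tiling theorem of \cite{VPRS}, restricted to distances at
most $t$. The resulting formula also underlies the algorithm of \cite{EHKSW}.

\begin{lem}\label{tiling}
We have $\varphi_n(t)=\Pr\bigl(r_n(y)\le t\bigr)=\Pr\bigl(N(y,t)\ge n\bigr)$.
\end{lem}

\begin{proof}
The union of the sets $B_n(x)\cap D_t(x)$, $x\in S$, is $\{y:r_n(y)\le t\}$.
Two of these sets can meet only in a mediatrix, which has measure zero. They
are permuted by $\Lambda$, with one orbit for each $x\in M$. This gives the
first equality. The second follows from the definitions.
\end{proof}

Thus $\varphi_n$ does not depend on the choice of $M$ and $\Lambda$. In
\cite{EHKSW} the fingerprint is given by the equivalent data
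$\varphi_n-\varphi_{n+1}$, the fraction of space covered exactly $n$ times by
the balls $D_t(x)$, with $\varphi_0=1$.

For $a>0$ let $\nu(a)$ be the number of vectors of length $a$ in $\Lambda^*$.
In the language of \cite{VPRS}, this is the number of geodesics of the torus
$\R^d/\Lambda^*$ which leave the origin and focus there again at time $a$.

\begin{defn}
The lattice $\Lambda$ is \emph{moderate} if
$\sum_{a\le R}\nu(a)^2=O(R^{d+1+\varepsilon})$ as $R\to\infty$, for every
$\varepsilon>0$.
\end{defn}

We shall see in Lemma~\ref{focus} that every lattice in $\R^2$ or $\R^3$ is
moderate.

\begin{theo}\label{bigtheorem}
Let $S$ and $S'$ be periodic sets in $\R^2$ or $\R^3$, or more generally
periodic sets in $\R^d$, $d\ge2$, with moderate lattices. If
\begin{equation}\label{hyp}
\lim_{t\to\infty}\ \sup_{n}\,|\varphi_n(t)-\varphi'_n(t)|=0,
\end{equation}
then an isometry of $\R^d$ maps $S$ onto $S'$.
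\end{theo}

\begin{cory}\label{complete}
The density fingerprint is a complete isometry invariant of periodic sets in
$\R^2$ and in $\R^3$. It is enough that $\varphi_n=\varphi_n'$ for all
$n\ge n_0$, for some $n_0$.
\end{cory}

\begin{proof}
For large $t$ we have $\varphi_n(t)=\varphi'_n(t)=1$ for all $n<n_0$, so
\eqref{hyp} holds.
\end{proof}

The proof of the theorem ends with the following geometric fact.

\begin{prop}\label{ranked}
Suppose that for every $y\in\R^d$ there is a $y'\in\R^d$ with
$r_n(y)=r'_n(y')$ for all $n$. Then $S$ and $S'$ are isometric.
\end{prop}

\begin{proof}
Fix affinely independent points $x_0,\dots,x_d\in S$. For each $y$ choose $y'$
as in the statement, and points $z_0,\dots,z_d\in S'$ with
\begin{equation}\label{tri}
|y-x_i|^2=|y'-z_i|^2\qquad(0\le i\le d).
\end{equation}
There are only countably many tuples $(z_i)$. So one of them is used for all
$y$ in a set $E$ which is not of measure zero. A polynomial that vanishes on
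$E$ vanishes identically.

Suppose that $\sum\lambda_i=0$ and $\sum\lambda_iz_i=0$. Then
$\sum\lambda_i|y'-z_i|^2$ does not depend on $y'$, so
$\sum\lambda_i|y-x_i|^2$ is constant on $E$. This forces $\sum\lambda_ix_i=0$,
and hence all $\lambda_i$ vanish. Thus the $z_i$ are affinely independent.

Subtracting the equation with $i=0$ from the others in \eqref{tri}, we now find
that $y'=Ty$ on $E$, for a fixed affine map $T$. The identity
$|Ty-z_0|^2=|y-x_0|^2$ extends from $E$ to $\R^d$, so $T$ is an isometry.
Therefore every $y\in E$ has the same distances to $S$ as to $T^{-1}S'$. Choose
$y\in E$ outside the countably many mediatrices of pairs of points of
$S\cup T^{-1}S'$. A point of this union is determined by its distance from $y$,
and so $S=T^{-1}S'$.
\end{proof}

To verify the hypothesis of this proposition we use Fourier series. For
$\xi\in\Lambda^*$ and $a>0$, put
\[
c(\xi)=\frac1{|\Lambda|}\sum_{x\in M}e(-\xi\cdot x),\qquad
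P_a(y)=\sum_{\xi\in\Lambda^*,\ |\xi|=a}c(\xi)\,e(\xi\cdot y).
\]
Note that $|c(\xi)|\le\rho$, and that the $P_a$ are real and mutually
orthogonal. Let $\Len$ be the set of lengths of the nonzero vectors in
$\Lambda^*\cup\Lambda'^*$. It has finitely many elements in each bounded
interval. If $a$ is not the length of a vector of $\Lambda^*$, then $P_a=0$.

\begin{prop}\label{reduce}
Suppose that $\rho=\rho'$, and that
\begin{equation}\label{corr}
\av{P_{a_1}\cdots P_{a_m}}=\av{P'_{a_1}\cdots P'_{a_m}}
\end{equation}
for all $m$ and all $a_1,\dots,a_m\in\Len$. Then $S$ and $S'$ are isometric.
\end{prop}

\begin{proof}
Let $f$ be a real, smooth, compactly supported radial function. We regard $f$
and its Fourier transform $\hat f$ as functions of the radius. By Poisson
summation,
\[
u_f(y):=\sum_n f(r_n(y))=\hat f(0)\,\rho+\sum_{a\in\Len}\hat f(a)P_a(y),
\]
and the series converges absolutely and uniformly. Hence, for any
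$f_1,\dots,f_k$, the bounded random vectors $(u_{f_1},\dots,u_{f_k})$ and
$(u'_{f_1},\dots,u'_{f_k})$ have the same mixed moments. They therefore have
the same distribution. The support of this distribution is the range of either
map, since both maps are continuous on compact tori.

Fix $y$. We have just shown that the closed sets $\{y':u'_f(y')=u_f(y)\}$ in
$\R^d/\Lambda'$ have the finite intersection property. So they have a common
point $y'$. As $f$ is arbitrary, $r_n(y)=r'_n(y')$ for all $n$. Now apply
Proposition~\ref{ranked}.
\end{proof}

\section{Lengths of geodesics on the dual torus}\label{lengths}

In this section we show that the lengths in $\Len$ do not repeat too often, and
that they are rarely related to one another. We begin with repetitions.

\begin{lem}\label{focus}
Every lattice in $\R^2$ or $\R^3$ is moderate.
\end{lem}

\begin{proof}
Choose a basis to identify $\Lambda^*$ with $\Z^d$, and let $A$ be its Gram
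matrix. Write $A=\sum\beta_jA_j$, where the $A_j$ are rational matrices and the
real numbers $\beta_j$ are linearly independent over $\Q$. Replace the
$\beta_j$ by nearby rationals and clear denominators. This gives a nonsingular
integer matrix $H$ such that $u^TAv=0$ implies $u^THv=0$ for $u,v\in\Z^d$.

The sum $\sum_{a\le R}\nu(a)^2$ counts pairs $(\xi,\zeta)$ of equal length at
most $R$. The map $(\xi,\zeta)\mapsto(u,w)=(\xi-\zeta,H(\xi+\zeta))$ is
injective. It sends such a pair to an integer solution of $\sum u_iw_i=0$ with
entries $O(R)$.

In this range the equation $u_1w_1=k$ has $O(R^\varepsilon)$ solutions if
$k\neq0$, by the divisor bound, and $O(R)$ solutions if $k=0$. For $d=2$ we
obtain $O(R^2\cdot R^\varepsilon+R\cdot R)=O(R^{2+\varepsilon})$ solutions. For
$d=3$ we distinguish whether $u_2w_2+u_3w_3$ vanishes, and obtain
$O(R^4\cdot R^\varepsilon+R^{2+\varepsilon}\cdot R)=O(R^{4+\varepsilon})$.
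\end{proof}

Moderation is used only through the next lemma.

\begin{lem}\label{square}
If $\Lambda$ is moderate, then the function
\[
\Xi(y)=\Bigl(\sum_{a\in\Len}a^{-(d+1)}P_a(y)^2\Bigr)^{1/2}
\]
belongs to $L^p(\R^d/\Lambda)$ for every finite $p$.
\end{lem}

\begin{proof}
For $j\ge0$, let $h_j$ be the part of the sum with $2^j\le a<2^{j+1}$. The
terms with $a<1$ are finite in number and bounded. By Parseval's identity,
\[
\av{h_j}\le\rho^2\sum_{|\xi|\ge2^j}|\xi|^{-(d+1)}=O(2^{-j}).
\]
Since $|P_a|\le\rho\,\nu(a)$, moderation gives $\sup h_j=O(2^{\varepsilon j})$.
Hence $\|h_j\|_p=O(2^{\varepsilon j-j/p})$ for $p\ge1$. This is summable if we
take $\varepsilon<1/p$.
\end{proof}

We turn to relations between lengths. Let $K\subset\R$ be the field generated
by the entries of the Gram matrices of $\Lambda^*$ and $\Lambda'^*$. It is
finitely generated over $\Q$, and $a^2\in K$ for all $a\in\Len$.

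\begin{defn}
Two lengths $a,b\in\Len$ belong to the same \emph{class} if $a/b\in K$.
Equivalently, $a^2b^2$ is a square in $K$.
\end{defn}

The following fact is standard; for $K=\Q$ it is due to Besicovitch \cite{Be}.

\begin{lem}\label{direct}
The additive group $\Gamma\subset\R$ generated by $\Len$ is the direct sum of
the groups generated by the individual classes.
\end{lem}

\begin{proof}
The group generated by the class of $a$ lies in $Ka$. So it suffices to show
that lengths $a_1,\dots,a_m$ from different classes are linearly independent
over $K$. The extension $K(a_1,\dots,a_m)/K$ is Galois, and its group acts on
$a_i$ by a character with values $\pm1$. These characters are distinct, because
$a_i/a_j\notin K$ for $i\ne j$. Eigenvectors with distinct characters are
linearly independent.
\end{proof}

The last lemma of this section relies on two classical results.
\begin{itemize}
\item \emph{Cassels' embedding theorem} \cite{Ca}. If $K$ is a finitely
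generated extension of $\Q$ and $C\subset K\setminus\{0\}$ is finite, then for
infinitely many primes $p$ there is an embedding $K\to\Q_p$ which maps the
elements of $C$ to $p$-adic units.
\item \emph{Weil's bound} \cite[Theorem 5.41]{LN}. Let $p$ be odd and let
$\chi$ be the quadratic character of $\F_p$. If a polynomial $h$ over $\F_p$ of
degree at most $4$ is not a constant multiple of a square, then
$|\sum_{n\in\F_p}\chi(h(n))|\le3\sqrt p$.
\end{itemize}
A subset of $\Lambda^*$ has \emph{density zero} if it has $o(\lambda^d)$
elements of length at most $\lambda$.

\begin{lem}\label{rare}
Let $0\ne\eta\in\Lambda^*$ and $b\in\Len$. The following sets have density
zero:
\begin{enumerate}
\item the $\xi\in\Lambda^*$ for which $|\xi|$ and $|\xi-\eta|$ are in the same
class;
\item the $\xi\in\Lambda^*$ for which $|\xi|$ is in the class of $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $\Lambda^*$ with $\Z^d$, and regard $q(\xi)=|\xi|^2$ as a quadratic
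form over $K$. Let $F(\xi)=q(\xi)q(\xi-\eta)$ in the first case, and
$F(\xi)=b^2q(\xi)$ in the second. We must show that $F(\xi)$ is a square in $K$
only on a set of density zero.

The polynomial $g_\xi(n)=q(\xi+n\eta)$ has leading coefficient $q(\eta)$ and
discriminant $4\Delta(\xi)$, where
\[
\Delta(\xi)=(\xi\cdot\eta)^2-q(\eta)q(\xi).
\]
Because $d\ge2$, the quadratic form $\Delta$ is not zero. Apply Cassels'
theorem to the nonzero entries of the Gram matrix, to $q(\eta)$, to $b^2$, and
to a nonzero coefficient of $\Delta$. For each of the resulting odd primes $p$,
we can reduce all our polynomials modulo $p$.

The reduction of $\Delta$ is nonzero, so it vanishes on at most a fraction
$2/p$ of $\F_p^d$. For any other $\xi\in\F_p^d$, the quadratic $g_\xi$ has two
distinct roots in $\overline{\F}_p$. Since $p$ is odd, this pair of roots is
not invariant under $n\mapsto n+1$. Now $F(\xi+n\eta)$ equals
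$g_\xi(n)g_\xi(n-1)$ or $b^2g_\xi(n)$, and so it is not a constant multiple of
a square. By Weil's bound it is a nonresidue for at least $(p-4-3\sqrt p)/2$
values of $n$. Averaging over $\xi$, we see that for large $p$ the polynomial
$F$ is a nonresidue on at least a third of $\F_p^d$.

If $F(\xi)$ is a square in $K$, it is not a nonresidue modulo any of these
primes. By the Chinese remainder theorem, applied to $s$ of the primes, such
$\xi$ have upper density at most $(2/3)^s$. Let $s\to\infty$.
\end{proof}

\section{Correlations seen on large spheres}\label{spheres}

In this section we assume the hypotheses of Theorem~\ref{bigtheorem} and prove
\eqref{corr}. We first treat lengths from different classes, and then remove
this restriction.

By Lemma~\ref{tiling}, condition \eqref{hyp} says that the difference of the
distribution functions of $N(\cdot,t)$ and $N'(\cdot,t)$ tends uniformly to
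zero. Since $N(y,t)/(\omega t^d)\to\rho$ uniformly in $y$, it follows that
$\rho=\rho'$.

Let $G$ be the group of homomorphisms $\theta$ from $\Gamma$ to the unit circle
in $\mathbb C$. It is compact and metrizable, and we give it the Haar
probability measure. Put $\alpha=(d+1)\pi/4$, and define
\begin{equation}\label{X}
X(y,\theta)=\sum_{a\in\Len}a^{-(d+1)/2}\,
\operatorname{Re}\bigl(e^{-i\alpha}\theta(a)\bigr)\,P_a(y).
\end{equation}
The $P_a$ are orthogonal, and $\sum_{\xi\ne0}|\xi|^{-(d+1)}$ is finite. So the
series converges in $L^2(\R^d/\Lambda)$, uniformly in $\theta$. In particular,
$X(\cdot,\theta)$ depends continuously on $\theta$ as an element of $L^2$.

\begin{lem}\label{law}
For every $\theta\in G$, the functions $X(\cdot,\theta)$ and
$X'(\cdot,\theta)$ have the same distribution.
\end{lem}

\begin{proof}
The Fourier transform of the indicator of $D_t(0)$, at a vector of length
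$a\in\Len$, is
\[
(t/a)^{d/2}J_{d/2}(2\pi ta)
=\pi^{-1}t^{(d-1)/2}a^{-(d+1)/2}\bigl(\cos(2\pi ta-\alpha)+O(1/t)\bigr).
\]
Here $t\ge1$, and the error is uniform in $a$. Define $\theta_t\in G$ by
$\theta_t(\gamma)=e(t\gamma)$. Expanding $N(\cdot,t)$ in a Fourier series, we
get
\begin{equation}\label{kendall}
\pi t^{-(d-1)/2}\bigl(N(\cdot,t)-\rho\,\omega t^d\bigr)
=X(\cdot,\theta_t)+O(1/t)\quad\text{in }L^2 .
\end{equation}
The same holds for $S'$, with the same normalization.

No nonzero $\gamma\in\Gamma$ has $\theta_t(\gamma)=1$ for all $t$, so the
$\theta_t$, $t\in\R$, are dense in $G$. A closed subsemigroup of a compact
group is a group. Hence the $\theta_t$ with $t\ge0$ are already dense, and so
are those with $t\ge t_0$, for any $t_0$. Given $\theta$, choose
$t_k\to\infty$ with $\theta_{t_k}\to\theta$. Along this sequence the left side
of \eqref{kendall} converges in $L^2$ to $X(\cdot,\theta)$, and its counterpart
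for $S'$ converges to $X'(\cdot,\theta)$. By \eqref{hyp} the two limits have
the same distribution.
\end{proof}

\begin{prop}\label{distinct}
If $b_1,\dots,b_m\in\Len$ belong to different classes, then
$\av{P_{b_1}\cdots P_{b_m}}=\av{P'_{b_1}\cdots P'_{b_m}}$.
\end{prop}

\begin{proof}
For real $\tau$, consider
\[
I(\tau)=\int_G\av{e^{i\tau X(\cdot,\theta)}}\,
\overline{\theta(b_1)}\cdots\overline{\theta(b_m)}\,d\theta .
\]
By Lemma~\ref{law}, $I(\tau)=I'(\tau)$. We compute the leading term as
$\tau\to0$.

By Lemma~\ref{direct}, $G=G_0\times G_1\times\cdots\times G_m$. For $k\ge1$ the
factor $G_k$ is dual to the group generated by the class of $b_k$, and $G_0$
accounts for all other classes. Split the series \eqref{X} accordingly, as
$X=X_0+\cdots+X_m$ in $L^2(\R^d/\Lambda\times G)$. Then $X_k$ depends only on
$y$ and on the component of $\theta$ in $G_k$.

The functions $\theta(a)$ and $\overline{\theta(a)}$, $a\in\Len$, are distinct
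nontrivial characters of $G$. So for almost every $y$,
\[
\|X_k(y,\cdot)\|_{L^2(G_k)}\le\Xi(y)<\infty\qquad(0\le k\le m),
\]
and for $k\ge1$,
\[
\int_{G_k}X_k(y,\theta)\,\overline{\theta(b_k)}\,d\theta
=\tfrac12e^{-i\alpha}\,b_k^{-(d+1)/2}P_{b_k}(y).
\]
Fubini's theorem gives $I(\tau)=\av{W\,Y_1\cdots Y_m}$, where
\[
W(y)=\int_{G_0}e^{i\tau X_0(y,\theta)}\,d\theta,\qquad
Y_k(y)=\int_{G_k}\bigl(e^{i\tau X_k(y,\theta)}-1\bigr)\,
\overline{\theta(b_k)}\,d\theta .
\]
The term $-1$ may be inserted because $\theta(b_k)$ has mean zero.

We have $|W|\le1$ and $|Y_k|\le|\tau|\,\Xi$. For almost every $y$, as
$\tau\to0$,
\[
W(y)\to1,\qquad
Y_k(y)/\tau\to\tfrac i2e^{-i\alpha}\,b_k^{-(d+1)/2}P_{b_k}(y).
\]
By Lemma~\ref{square}, $\Xi^m$ is integrable. Dominated convergence now yields
\[
\lim_{\tau\to0}\tau^{-m}I(\tau)
=\bigl(\tfrac i2e^{-i\alpha}\bigr)^m(b_1\cdots b_m)^{-(d+1)/2}
\av{P_{b_1}\cdots P_{b_m}} .
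\]
The constant in front is nonzero, and it is the same for $S'$.
\end{proof}

It remains to allow several lengths from one class. We do this by writing a
combination of the $P_a$ as a weak limit of sums of products $P_aP_b$, in which
$a$ and $b$ come from classes that have not yet been used.

Fix a finite set $\mathcal C$ of classes and a real number $s$. For
$\lambda>0$, define
\begin{equation}\label{V}
V_\lambda=\frac1{\omega\lambda^d}\sum_{a,b}\cos\bigl(2\pi s(a-b)\bigr)\,P_aP_b .
\end{equation}
The sum is over all $a,b\in\Len$ with $a\le\lambda$ and $b\le2\lambda$ whose
classes are different from each other and are not in $\mathcal C$. It is a
finite sum, and its coefficients are the same for $S$ and for $S'$. Let
$\sigma(s)$ be the mean of $\cos(2\pi su_1)$ over all unit vectors $u\in\R^d$.

\begin{lem}\label{beats}
For every trigonometric polynomial $Q$ on $\R^d/\Lambda$,
\[
\lim_{\lambda\to\infty}\av{V_\lambda Q}=\sum_{a\in\Len}\sigma(sa)\av{P_aQ}.
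\]
The sum on the right has finitely many nonzero terms.
\end{lem}

\begin{proof}
Since $a\ne b$ in \eqref{V}, the mean of $V_\lambda$ is zero. So it suffices to
show that, for each fixed nonzero $\eta\in\Lambda^*$, the Fourier coefficient
$\widehat V_\lambda(\eta)$ tends to $\sigma(s|\eta|)\,c(\eta)$.

For $\lambda>|\eta|$, this coefficient equals
\[
\frac1{\omega\lambda^d}\sum_{\xi}
\cos\bigl(2\pi s(|\xi|-|\eta-\xi|)\bigr)\,c(\xi)\,c(\eta-\xi).
\]
Here $\xi\ne0,\eta$ runs over the vectors of $\Lambda^*$ of length at most
$\lambda$ for which $|\xi|$ and $|\eta-\xi|$ satisfy the conditions on classes.
By Lemma~\ref{rare}, these conditions exclude a set of density zero. The terms
are bounded, so dropping the conditions changes the expression by $o(1)$.

Next, $|\xi|-|\eta-\xi|=\eta\cdot\xi/|\xi|+O(1/|\xi|)$. Put
$g(\xi)=\cos(2\pi s\,\eta\cdot\xi/|\xi|)$ for $0<|\xi|\le\lambda$, and
$g(\xi)=0$ otherwise. Inserting the definition of $c$, we obtain
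\[
\widehat V_\lambda(\eta)=\frac1{|\Lambda|^2}\sum_{x,z\in M}e(-\eta\cdot z)\,
\frac1{\omega\lambda^d}\sum_{\xi\in\Lambda^*}g(\xi)\,
e\bigl(\xi\cdot(z-x)\bigr)+o(1).
\]

If $x=z$, the inner average is a Riemann sum. Since $\Lambda^*$ has covolume
$1/|\Lambda|$, it tends to $|\Lambda|\,\sigma(s|\eta|)$. These terms together
contribute $\sigma(s|\eta|)\,c(\eta)$.

If $x\ne z$, then $z-x\notin\Lambda$. So the character
$\chi(\xi)=e(\xi\cdot(z-x))$ satisfies $\chi(v)\ne1$ for some $v\in\Lambda^*$.
We have
\[
(1-\chi(v))\sum_\xi g(\xi)\chi(\xi)
=\sum_\xi\bigl(g(\xi)-g(\xi-v)\bigr)\chi(\xi)=O(\lambda^{d-1}),
\]
because $g(\xi)-g(\xi-v)=O(1/|\xi|)$ except at $O(\lambda^{d-1})$ points. Hence
these terms tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bigtheorem}]
We show by induction on $j$ that $\av Q=\av{Q'}$ for every product
\[
Q=P_{a_1}\cdots P_{a_j}\,P_{b_1}\cdots P_{b_m},
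\]
where $m\ge0$, the lengths $a_1,\dots,a_j\in\Len$ are arbitrary, and
$b_1,\dots,b_m\in\Len$ belong to different classes. No relation is imposed
between the $a$'s and the $b$'s. For $j=0$ this is Proposition~\ref{distinct}.

Assume the statement for $j$, and let $Q$ be such a product. Form $V_\lambda$
with $\mathcal C$ equal to the set of classes of $b_1,\dots,b_m$. Each term
$P_aP_bQ$ of $V_\lambda Q$ is a product of the same kind, with the same $j$ and
with $m+2$ in place of $m$. Therefore $\av{V_\lambda Q}=\av{V'_\lambda Q'}$.
Letting $\lambda\to\infty$ and applying Lemma~\ref{beats} to both sets, we get
\[
\sum_{a\in\Len}\sigma(sa)\,\delta_a=0\quad\text{for all }s\in\R,
\qquad\text{where }\delta_a=\av{P_aQ}-\av{P'_aQ'} .
\]
Only finitely many $\delta_a$ are nonzero. Every Taylor coefficient of $\sigma$
of even order is nonzero, so $\sum_a\delta_aa^{2k}=0$ for all $k\ge0$. By
Vandermonde's determinant, all $\delta_a$ vanish. This is the statement for
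$j+1$.

The case $m=0$ gives \eqref{corr}. We have already seen that $\rho=\rho'$, so
Proposition~\ref{reduce} completes the proof.
\end{proof}

\section{Examples and limitations}

The proof uses zones of arbitrarily high index. The first example shows that
this cannot be avoided.

\begin{exam}
For every $d\ge2$ and every $n_0$, there are non-isometric periodic sets in
$\R^d$ with $\varphi_n=\varphi'_n$ for all $n\le n_0$.

Choose $R$ so that every closed ball of radius $R$ contains more than $n_0$
points of $\Z^d$, and choose an integer $k>2R+2$. Obtain $S$ and $S'$ from
$\Z^d$ by removing, respectively, the sublattices
\[
k\Z\times4k\Z\times(k\Z)^{d-2}\qquad\text{and}\qquad
2k\Z\times2k\Z\times(k\Z)^{d-2}.
\]
In either set, a ball of radius $R$ contains at most one vacancy. So for
$n\le n_0$ the distance $r_n(y)$ is the same as for $\Z^d$, unless $y$ lies
within $R$ of a vacancy $h$. In that case it is the same as for
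$\Z^d\setminus\{h\}$. The vacancies have the same density in both sets, so
$\varphi_n=\varphi'_n$ by Lemma~\ref{tiling}.

The integer affine span of either set is $\Z^d$. An isometry from $S$ to $S'$
would therefore map vacancies to vacancies. This is impossible, because a
vacancy has $2(d-1)$ others at distance $k$ in $S$, and $2(d-2)$ in $S'$.
\end{exam}

\begin{exam}
The theorem is false for $d=1$. With $U=\{0,4,9\}$ and $V=\{0,1,3\}$, the sets
$U+V+15\Z$ and $U-V+15\Z$ are not isometric, but they have the same fingerprint
\cite{EHKSW,AK2}. The step of our proof that fails is Lemma~\ref{rare}. On the
line, all lengths in $\Lambda^*$ are multiples of a single one, so they form
one class.
\end{exam}

\begin{exam}
Let $d\ge4$, and suppose that the entries of the Gram matrix of $\Lambda^*$, on
and above the diagonal, are linearly independent over $\Q$. Then
$|\xi|=|\zeta|$ implies $\zeta=\pm\xi$, and so $\Lambda$ is moderate. Almost
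every lattice has this property. Theorem~\ref{bigtheorem} applies to any two
periodic sets with such lattices, whatever their motifs.

On the other hand, $\Z^d$ has $O(R^2)$ distinct lengths up to $R$. By the
Cauchy--Schwarz inequality, $\sum_{a\le R}\nu(a)^2$ is at least a constant
times $R^{2d-2}$. So $\Z^d$ is not moderate for $d\ge4$.
\end{exam}

\remark We have not proved completeness for all periodic sets in dimensions
$d\ge4$. Moderation enters only through the dominated convergence in
Proposition~\ref{distinct}, and the rest of the argument holds for every
$d\ge2$. The proof is also not effective: it does not bound the number of zones
needed to tell two given crystals apart.

\begin{thebibliography}{99}

\bibitem{AK1} O.~Anosova and V.~Kurlin, An isometry classification of periodic
point sets, in \emph{Discrete Geometry and Mathematical Morphology}, Lecture
Notes in Comput. Sci. 12708, Springer, 2021, 229--241.

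\bibitem{AK2} O.~Anosova and V.~Kurlin, Density functions of periodic
sequences, in \emph{Discrete Geometry and Mathematical Morphology}, Lecture
Notes in Comput. Sci. 13493, Springer, 2022, 395--408.

\bibitem{Be} A.~S. Besicovitch, On the linear independence of fractional powers
of integers, \emph{J. London Math. Soc.} 15 (1940), 3--6.

\bibitem{Bi} L.~Bieberbach, \"Uber die Inhaltsgleichheit der Brillouinschen
Zonen, \emph{Monatsh. Math. Phys.} 48 (1939), 509--515.

\bibitem{BCDL} P.~M. Bleher, Z.~Cheng, F.~J. Dyson and J.~L. Lebowitz,
Distribution of the error term for the number of lattice points inside a
shifted circle, \emph{Comm. Math. Phys.} 154 (1993), 433--469.

\bibitem{Ca} J.~W.~S. Cassels, An embedding theorem for fields, \emph{Bull.
Austral. Math. Soc.} 14 (1976), 193--198.

\bibitem{EGGHSW} H.~Edelsbrunner, A.~Garber, M.~Ghafari, T.~Heiss,
M.~Saghafian and M.~Wintraecken, Brillouin zones of integer lattices and their
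perturbations, arXiv:2204.01077.

\bibitem{EHKSW} H.~Edelsbrunner, T.~Heiss, V.~Kurlin, P.~Smith and
M.~Wintraecken, The density fingerprint of a periodic point set, in \emph{37th
International Symposium on Computational Geometry}, LIPIcs 189, 2021,
32:1--32:16.

\bibitem{GM} F.~A. Gr\"unbaum and C.~C. Moore, The use of higher-order
invariants in the determination of generalized Patterson cyclotomic sets,
\emph{Acta Cryst. A} 51 (1995), 310--323.

\bibitem{HB} D.~R. Heath-Brown, The distribution and moments of the error term
in the Dirichlet divisor problem, \emph{Acta Arith.} 60 (1992), 389--415.

\bibitem{Jo} G.~A. Jones, Geometric and asymptotic properties of Brillouin
zones in lattices, \emph{Bull. London Math. Soc.} 16 (1984), 241--263.

\bibitem{Ke} D.~G. Kendall, On the number of lattice points inside a random
oval, \emph{Quart. J. Math.} 19 (1948), 1--26.

\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed.,
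Cambridge University Press, 1997.

\bibitem{Pa} A.~L. Patterson, Ambiguities in the X-ray analysis of crystal
structures, \emph{Phys. Rev.} 65 (1944), 195--201.

\bibitem{VPRS} J.~J.~P. Veerman, M.~M. Peixoto, A.~C. Rocha and S.~Sutherland,
On Brillouin zones, \emph{Comm. Math. Phys.} 212 (2000), 725--744;
arXiv:math/9806154.

\bibitem{WK} D.~Widdowson and V.~Kurlin, Resolving the data ambiguity for
periodic crystals, \emph{Advances in Neural Information Processing Systems} 35
(2022).

\end{thebibliography}

\end{document}
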